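\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Co}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cb}[1]{\Vert #1 \Vert_{cb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Operator modules and projection constants]{Injectivity of
operator modules, and projection constants less than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Paulsen proved that an operator bimodule over
C$^*$-algebras is injective as a bimodule as soon as it is
$1$-injective as an operator space. We weaken this hypothesis.
A one-sided operator module which is $\lambda$-injective as an operator
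space, with $\lambda<2$, is $\lambda/(2-\lambda)$-injective as a module.
The bound $2$ is sharp for every infinite dimensional C$^*$-algebra.
For dual modules it is sharp for every non-nuclear C$^*$-algebra, and
this characterizes nuclearity. A bimodule which is $\lambda$-injective
as an operator space, with $\lambda<(4/3)^{3/2}$, is
$\lambda/(4-3\lambda^{2/3})$-injective as a bimodule.
As an application, a C$^*$-algebra or C$^*$-module which is
$\lambda$-injective for some $\lambda<2$ is $1$-injective. This is a
noncommutative form of a theorem of Amir, and of Isbell and Semadeni.
\end{abstract}

\maketitle

\section{Introduction.}

This paper compares two extension properties of an operator module,
one for linear maps and one for module maps, when extensions are allowed
to increase the norm. The main theorem is proved in this section. Its
consequences, and the examples which measure its strength, occupy \S 2.
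The books \cite{P,BLM} contain the basic facts on operator spaces and
modules that we use.

Throughout, $A$ and $B$ are unital C$^*$-algebras, operator spaces are
complete, and identities act as identities. A {\em Hilbert $A$-module} is
a Hilbert space carrying a unital $*$-representation of $A$.
By the Christensen-Effros-Sinclair theorem \cite{CES}, the
{\em operator $A$-$B$-bimodules} are, up to complete isometry, the closed
sub-bimodules of the spaces $B(K,H)$, where $H$ is a Hilbert $A$-module
and $K$ is a Hilbert $B$-module. Square brackets around a set of vectors
denote its closed span.

\begin{definition}
Let $\lambda \geq 1$. An operator $A$-$B$-bimodule $Y$ is
{\em $\lambda$-injective as a bimodule} if, whenever $E \subset F$ are
operator $A$-$B$-bimodules, every completely contractive bimodule map
$E \to Y$ extends to a bimodule map $T : F \to Y$ with
$\cb{T} \leq \lambda$. Replacing $A$, or $B$, or both, by $\Co$ defines
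$\lambda$-injectivity as a right module, as a left module, and as an
operator space. {\em Injective} means $1$-injective.
\end{definition}

Wittstock \cite{Wi} showed that $B(K,H)$ is injective as a bimodule.
Hence a sub-bimodule $Y$ of $B(K,H)$ is $\lambda$-injective, in any of
the four senses, exactly when there is a projection of the corresponding
kind from $B(K,H)$ onto $Y$ with cb norm at most $\lambda$. In particular,
$\lambda$-injectivity as a bimodule implies $\lambda$-injectivity as an
operator space. Blecher and Paulsen \cite[Corollary 2.6]{BP} proved the
converse for $\lambda = 1$, by representing $A$ and $B$ as multipliers
inside an injective envelope. Their argument depends on the fact that an
injective operator space is a corner of a C$^*$-algebra, and this fact is
lost when $\lambda > 1$.

The closest results known to us for $\lambda > 1$ concern a C$^*$-algebra
as a module over itself. A $\lambda$-injective von Neumann algebra is
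injective, by the work of Pisier \cite{Pi} and of Christensen and
Sinclair \cite{CS}; see also \cite{P2}. Frank and Paulsen
\cite[\S 3]{FP} showed that a unital C$^*$-algebra which is
$\lambda$-injective as a left module over itself is injective. They also
observed, using an example of Huruya, that $\lambda$-injectivity as an
operator space does not suffice for this. For commutative unital
C$^*$-algebras it does suffice when $\lambda < 2$, by a theorem of Amir
\cite{Am} and of Isbell and Semadeni \cite{IS}.

We shall see that $2$ is the exact threshold for arbitrary one-sided
modules over arbitrary infinite dimensional C$^*$-algebras. For general
bimodules we reach $(4/3)^{3/2} = 1.539\ldots$, and we do not know whether
this can be raised to $2$.

Everything rests on the next lemma. Cutting down a factorization by
cyclic projections is a familiar way to produce module maps, and to prove
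Wittstock's theorem (cf.\ \cite[\S 3.6]{BLM}). What we add is an estimate
of the distance from the resulting module map to a {\em multiple} of the
original map.

\begin{lemma} \label{refl}
Let $E \subset F$ be operator $A$-$B$-bimodules, and let $H$ and $K$ be
Hilbert modules over $A$ and $B$ respectively. Let $T : F \to B(K,H)$ be a
completely bounded linear map whose restriction to $E$ is a bimodule map.
\begin{itemize}
\item[(i)] If $T$ is a right $B$-module map, then there is a bimodule map
$R : F \to B(K,H)$ which agrees with $T$ on $E$ and satisfies
$$ \cb{R - \tfrac12 T} \leq \tfrac12 \cb{T} . $$
\item[(ii)] In general, there is a bimodule map $R : F \to B(K,H)$ which
agrees with $T$ on $E$ and satisfies
$$ \Big\Vert R - \frac{T}{4(1-s^2)} \Big\Vert_{cb}
\leq \frac{\cb{T}}{4s(1-s^2)} \qquad (0 < s < 1). $$
\end{itemize}
\end{lemma}

\begin{proof}
Realize $F$ as a sub-bimodule of some $B(K_0,H_0)$, viewed as a corner of
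$B(H_0 \oplus K_0)$. The extension and factorization theorems for
completely bounded maps \cite[Chapter 8]{P} give a $*$-representation $\pi$
of $B(H_0 \oplus K_0)$ on a Hilbert space $L$, and operators
$V : H \to L$ and $W : K \to L$, such that
$$ T(x) = V^* \pi(x) W \quad (x \in F), \qquad
\Vert V \Vert \, \Vert W \Vert = \cb{T} . $$
For $a \in A$ and $b \in B$ we abbreviate $\pi(a \oplus 0)$ and
$\pi(0 \oplus b)$ to $\pi(a)$ and $\pi(b)$.

Let $p_0$ be the projection onto $[\pi(A) V H]$, and put
$J(x) = p_0 \pi(x)$. Since $p_0$ commutes with $\pi(A)$, the complete
contraction $J$ satisfies $J(axb) = \pi(a) J(x) \pi(b)$. Since
$\pi(x) = \pi(1_A)\pi(x)$, we still have $T = V^* J(\cdot) W$.

Next let $p \leq p_0$ be the projection onto $[J(E) W K]$. This subspace is
invariant under $\pi(A)$, so $p$ commutes with $\pi(A)$. For $e \in E$,
$$ V^* \pi(a) J(e) W = T(ae) = a T(e) = a V^* J(e) W . $$
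Therefore
\begin{equation} \label{inter}
V^* p \, \pi(a) = a \, V^* p \qquad (a \in A).
\end{equation}
It follows that
\begin{equation} \label{R0}
R_0(x) = V^* p J(x) W = V^* p \, \pi(x) W
\end{equation}
defines a left $A$-module map on $F$, which agrees with $T$ on $E$.

(i): For $a \in A$, $x \in F$ and $b \in B$ we have
$$ V^* \pi(a) \big( J(xb) W - J(x) W b \big) = T(axb) - T(ax) b = 0 . $$
The operator in parentheses has its range in $[\pi(A) V H]$, so it is
zero. Hence $R = R_0$ is also a right $B$-module map. Finally,
$2R - T = V^* (2p-1) J(\cdot) W$, and $2p-1$ is unitary.

(ii): Let $q$ be the projection onto $[J(E)^* p V H]$. It commutes with
$\pi(B)$. For $e \in E$ and $b \in B$,
$$ W^* \pi(b^*) J(e)^* p V = R_0(eb)^* = b^* R_0(e)^*
= b^* W^* J(e)^* p V , $$
so that $\pi(b) q W = q W b$. Thus $R(x) = V^* p J(x) q W$ is a bimodule
map. It agrees with $R_0$ on $E$, by the definition of $q$.

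Choose $\theta$ with $\sin\theta = s$, put $\omega = e^{i\theta}$, and
consider the unitaries $u = p - \bar\omega^2 p^\perp$ and
$v = q - \bar\omega^2 q^\perp$. For $z \in B(L)$,
$$ \omega^3 u z v = \omega^3 \, p z q
- \omega \, (p z q^\perp + p^\perp z q)
+ \bar\omega \, p^\perp z q^\perp , $$
and $\bar\omega^3 u^* z v^*$ has the same expansion with conjugated
coefficients. Since $\sin 3\theta + \sin\theta = 4s(1-s^2)$, we obtain
$$ \frac{1}{2i} \big( \omega^3 u z v - \bar\omega^3 u^* z v^* \big)
= 4s(1-s^2) \, p z q - s z . $$
The left side is completely contractive in $z$. Substituting $z = J(x)$
and multiplying by $V^*$ and $W$ gives
$\cb{4s(1-s^2) R - sT} \leq \cb{T}$.
\end{proof}

Here is our main result. For $\lambda = 1$, part (ii) is the theorem of
Blecher and Paulsen.

\begin{theorem} \label{main}
Let $Y$ be an operator $A$-$B$-bimodule.
\begin{itemize}
\item[(i)] If $Y$ is $\lambda$-injective as a right $B$-module, and
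$\lambda < 2$, then $Y$ is $\lambda/(2-\lambda)$-injective as a bimodule.
In particular, a left operator $A$-module which is $\lambda$-injective as
an operator space, with $\lambda < 2$, is $\lambda/(2-\lambda)$-injective as
a left $A$-module.
\item[(ii)] If $Y$ is $\lambda$-injective as an operator space, and
$\lambda < (4/3)^{3/2}$, then $Y$ is
$\lambda/(4 - 3\lambda^{2/3})$-injective as a bimodule.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i) put $c = \kappa = \frac12$. In case (ii) put
$$ s = \frac{\lambda^{1/3}}{2}, \qquad c = \frac{1}{4(1-s^2)}, \qquad
\kappa = \frac{1}{4s(1-s^2)} ; $$
here $s^2 < \frac13$ and $\kappa\lambda = 2s^2/(1-s^2)$. In both cases
$\kappa\lambda < 1$, and
$$ \mu = \frac{c\lambda}{1 - \kappa\lambda} $$
is the constant in the statement.

Realize $Y$ as a sub-bimodule of $Z = B(K,H)$. Let $E \subset F$ be
operator bimodules, and let $S : E \to Y$ be a completely contractive
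bimodule map. The hypothesis provides an extension $T : F \to Y$ of $S$,
which is a right module map in case (i), and Lemma \ref{refl} then provides
a bimodule extension $R : F \to Z$ of $S$, such that
\begin{equation} \label{near}
\cb{T} \leq \lambda, \qquad \cb{R - cT} \leq \kappa\lambda .
\end{equation}

Apply this first with $E = Y$, $F = Z$ and $S = Id_Y$. Call the resulting
maps $P : Z \to Y$ and $R_1 : Z \to Z$, and put $D = R_1 - cP$. Since $R_1$
fixes $Y$ we have $R_1 P = P$, and induction gives
$$ R_1^n = cP \, (Id + D + \cdots + D^{n-1}) + D^n . $$
As $\cb{D} \leq \kappa\lambda < 1$, the powers $R_1^n$ converge in cb norm
to $Q = cP(Id - D)^{-1}$. This formula shows that $Q$ maps into $Y$ and
that $\cb{Q} \leq \mu$. Each $R_1^n$ is a bimodule map fixing $Y$, and
hence so is $Q$.

Now return to a general $S$. The map $QR : F \to Y$ is a bimodule map
extending $S$. Since $QT = T$, we have $QR = cT + Q(R - cT)$, and
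(\ref{near}) gives $\cb{QR} \leq c\lambda + \mu\kappa\lambda = \mu$.
\end{proof}

Left and right may of course be exchanged in (i). So a bimodule which is
$\lambda$-injective as an operator space, with $\lambda < 2$, is
$\lambda/(2-\lambda)$-injective on each side separately.

A simple example shows that (i) breaks down at $\lambda = 2$. Let $\chi$ be
a character of $\ell^\infty$ which vanishes on $c_0$, and let
$Y_\chi = \ker\chi$. The projection $f \mapsto f - \chi(f)1$ shows that
$Y_\chi$ is $2$-injective as an operator space. An $\ell^\infty$-module map
$Q$ on $\ell^\infty$ is multiplication by $Q(1)$, and if it fixes $c_0$ then
$Q(1) = 1$. So $Y_\chi$ is not $\mu$-injective as an $\ell^\infty$-module
for any $\mu$.

There are two situations in which the usual averaging argument removes
the restriction on $\lambda$. By a {\em dual} module or bimodule we mean one
which is a dual operator space, with each element of the algebras acting
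weak* continuously. (This continuity is automatic \cite{BM}.)

\begin{proposition} \label{avg}
Let $Y$ be an operator $A$-$B$-bimodule which is $\lambda$-injective as a
right $B$-module. If $A$ is finite dimensional, or if $A$ is nuclear and
$Y$ is a dual bimodule, then $Y$ is $\lambda$-injective as a bimodule.
\end{proposition}

\begin{proof}
Given a completely contractive bimodule map $S : E \to Y$, with
$E \subset F$, extend it to a right module map $T : F \to Y$ with
$\cb{T} \leq \lambda$. If $A$ is finite dimensional, replace $T$ by the
average of $u^* T(u \, \cdot)$ over the unitary group of $A$.

If $A$ is nuclear, then by \cite[Theorem 3.1]{H1} the weak* closed convex
hull of $\{ a^* \otimes a : \Vert a \Vert \leq 1 \}$, in the bidual of the
Banach projective tensor product of $A$ with itself, contains a virtual
diagonal $\Delta$. That is, $a\Delta = \Delta a$ for $a \in A$, and the
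second adjoint of the multiplication map takes $\Delta$ to $1$. For
$x \in F$ and $f \in Y_*$, let $\langle \tilde T(x), f \rangle$ be the value
of $\Delta$ on the bilinear form
$(a,a') \mapsto \langle a T(a'x), f \rangle$. Then $\tilde T : F \to Y$ is a
point-weak* limit of convex combinations of maps $a^* T(a \, \cdot)$ with
$\Vert a \Vert \leq 1$. So it is a right module map with
$\cb{\tilde T} \leq \lambda$. The two properties of $\Delta$ show that
$\tilde T$ is a left module map, and that it extends $S$.
\end{proof}

\begin{corollary} \label{onenuc}
Let $Y$ be an operator $A$-$B$-bimodule which is $\lambda$-injective as an
operator space, with $\lambda < 2$. If $B$ is finite dimensional, or if $B$
is nuclear and $Y$ is a dual bimodule, then $Y$ is
$\lambda/(2-\lambda)$-injective as a bimodule.
\end{corollary}

\begin{proof}
By Proposition \ref{avg}, with the sides exchanged and with $\Co$ as the
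other algebra, $Y$ is $\lambda$-injective as a right $B$-module. Now use
Theorem \ref{main} (i).
\end{proof}

\section{Applications.}

We begin with C$^*$-modules. With their canonical operator space
structure, these are the {\em ternary rings of operators} (TROs), that is,
the closed subspaces $Y \subset B(K,H)$ with $Y Y^* Y \subset Y$. We use the
following facts about the injective envelope, due to Hamana, Ruan and
Youngson (see \cite[\S 1]{BP}). For any operator space $Y \subset B(K,H)$
there is a completely contractive projection $\Psi$ from $B(K,H)$ onto an
injective space $I(Y) \supset Y$. This space is {\em rigid}: the only
complete contraction on $I(Y)$ which fixes $Y$ is the identity. Moreover,
$I(Y)$ is completely isometric to a TRO.

\begin{lemma} \label{row}
Let $X$ be a TRO and let $D : X \to X$ be linear. If
$z \mapsto [\, z \;\; Dz \,]$ is a complete contraction from $X$ to
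$M_{1,2}(X)$, then $D = 0$.
\end{lemma}

\begin{proof}
We may assume that $X \subset B(K,H)$ with $[XK] = H$. Fix $z$ in the unit
ball of $X$, and put $d = (1 - zz^*)^{1/2}$. Let $w$ be a finite row with
entries in $X$, and let $\delta > 0$. The row
$$ r = [\, z \;\;\; d \, (\delta + ww^*)^{-1/2} w \,] $$
has entries in $X$, and
$1 - rr^* = \delta \, d \, (\delta + ww^*)^{-1} d \geq 0$. Applying the
given complete contraction to $r$ yields $rr^* + (Dz)(Dz)^* \leq 1$.
Letting $\delta \to 0$, we get $(Dz)(Dz)^* \leq d (1 - e_w) d$, where $e_w$
is the range projection of $w$. As entries are added to $w$, these
projections increase to $1$. Hence $Dz = 0$.
\end{proof}

For unital C$^*$-algebras the next result follows by combining Theorem
\ref{main} with the theorem of Frank and Paulsen quoted in \S 1. Most of
the proof consists in extending their theorem to C$^*$-modules.

\begin{theorem} \label{amir}
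Let $Y$ be a C$^*$-module, for example a C$^*$-algebra. If $Y$ is
$\lambda$-injective as an operator space for some $\lambda < 2$, then $Y$ is
injective.
\end{theorem}

\begin{proof}
Represent $Y$ as a TRO in $B(K,H)$ with $[Y^* H] = K$, and let
$A \subset B(H)$ be the C$^*$-algebra generated by $YY^*$ and $I_H$. By
Theorem \ref{main} (i) there is a completely bounded left $A$-module
projection $Q$ from $B(K,H)$ onto $Y$. Apply (\ref{inter}) and (\ref{R0})
with $T = Q$ and $E = F = B(K,H)$, and rename $pV$ as $V$. This gives
$$ Q(z) = V^* \pi(z) W , \qquad \pi(a) V = V a \quad (a \in A), $$
where $\pi$ is a $*$-representation of $B(H \oplus K)$.

We may assume that $V$ is an isometry. Indeed, after rescaling $V$ and $W$
we have $\Vert V \Vert \leq 1$. Since $V^*V$ commutes with $A$, we may then
add the identity representation to $\pi$, and replace $V$ and $W$ by the
columns with entries $V, (1 - V^*V)^{1/2}$ and $W, 0$.

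For $y, y' \in Y$ we now have $V^* \pi(y) \pi(y')^* V = y y'^*$. Hence
$y^* h \mapsto \pi(y)^* V h$ extends to an isometry $U$ defined on $K$, and
$V^* \pi(y) = y U^*$ for $y \in Y$. In particular, the complete contraction
$\Phi(z) = V^* \pi(z) U$ on $B(K,H)$ fixes $Y$. Also
$y = Q(y) = y U^* W$ for all $y \in Y$, so that $U^* W = I_K$. Thus $U$ and
$W - U$ have orthogonal ranges. For small $\varepsilon > 0$ the row
$[\, U \;\; \varepsilon(W-U) \,]$ is therefore a contraction, and
$$ z \mapsto [\, \Phi(z) \;\;\; \varepsilon (Q(z) - \Phi(z)) \,] $$
is completely contractive.

Restrict this map to $I(Y)$ and apply $\Psi$ to both entries. By rigidity
$\Psi\Phi$ is the identity on $I(Y)$, and clearly $\Psi Q = Q$. So
$z \mapsto [\, z \;\; \varepsilon(Qz - z) \,]$ is completely contractive on
$I(Y)$. By Lemma \ref{row}, $z = Qz \in Y$ for every $z \in I(Y)$. That is,
$Y = I(Y)$.
\end{proof}

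Consequently the conclusions of \cite[Corollary 2.7]{BP} hold for all
$\lambda < 2$: such a C$^*$-module is self-dual, and its adjointable maps
form an injective C$^*$-algebra. The C$^*$-algebra $Y_\chi$ of \S 1 is
$2$-injective, and by Theorem \ref{main} it is not injective. So the bound
in Theorem \ref{amir} is sharp.

The full range $\lambda < 2$ is also available in one genuinely two-sided
problem, with no assumption on the algebra.

\begin{proposition} \label{der}
Let $Y$ be an operator $A$-$A$-bimodule which is $\lambda$-injective as an
operator space, with $\lambda < 2$. Then every completely bounded
derivation $\delta : A \to Y$ is inner. This fails for $\lambda = 2$.
\end{proposition}

\begin{proof}
Realize $Y$ as a sub-bimodule of $B(K,H)$, and let $P$ be a projection onto
$Y$ with $\cb{P} \leq \lambda$. Write $\delta_z(a) = az - za$. Christensen
\cite{C1,C2} showed that a completely bounded derivation $\delta$ of $A$
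into the bounded operators on a Hilbert $A$-module equals $\delta_z$ for
some $z$ with $\Vert z \Vert \leq \frac12 \cb{\delta}$. Applying this on
$H \oplus K$ and taking a corner, we obtain such a $z$ in $B(K,H)$.

Let $u \in M_n(A)$ be unitary. We keep the letters $\delta$, $P$, $z$ for
their amplifications. Both $u^* \delta(u) = z - u^* z u$ and
$\delta(u) u^* = u z u^* - z$ lie in $M_n(Y)$, and so are fixed by $P$.
Therefore
$$ 2\delta(u) - \big( u P(z) - P(z) u \big)
= P(u z u^*) u - u P(u^* z u) . $$
Put $y = \frac12 P(z) \in Y$. By the Russo-Dye theorem,
$\cb{\delta - \delta_y} \leq \frac{\lambda}{2} \cb{\delta}$, and also
$\Vert y \Vert \leq \frac{\lambda}{4} \cb{\delta}$. Repeating the argument
with $\delta - \delta_y$, and so on, produces a geometrically convergent
series in $Y$ whose sum implements $\delta$.

For the last assertion, let $\ell^\infty$ act on $Y_\chi$ by multiplication
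on the left, and through $\chi$ on the right. If the derivation
$a \mapsto a - \chi(a)1$ were equal to $\delta_y$, then $a = ay$ for all
$a \in c_0$, and so $y = 1 \notin Y_\chi$.
\end{proof}

We turn to the sharpness of Theorem \ref{main} (i) for a prescribed algebra
$A$. The examples will be graphs of maps which almost split linearly, but
are far from splitting as module maps.

\begin{definition}
Let $0 < \varepsilon < 1$. Let $Z$ and $X$ be left operator $A$-modules
which are injective as operator spaces. A completely contractive module
map $\Theta : Z \to X$ is an {\em $\varepsilon$-obstruction} for $A$ if
\begin{itemize}
\item[(1)] there is a linear complete contraction $G : X \to Z$ with
$\cb{Id - \Theta G} \leq \varepsilon$, and
\item[(2)] $\cb{Id - \Theta G'} \geq 1 - \varepsilon \cb{G'}$ for every
completely bounded module map $G' : X \to Z$.
\end{itemize}
It is called {\em dual} if $Z$ and $X$ are dual modules and $\Theta$ is
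weak* continuous.
\end{definition}

We write $H^c = B(\Co,H)$ for column Hilbert space, and recall that
$CB(K^c,H^c) = B(K,H)$ completely isometrically.

\begin{lemma} \label{inf}
If $A$ is infinite dimensional, then it has an $\varepsilon$-obstruction
for every $\varepsilon$.
\end{lemma}

\begin{proof}
Let $H$ be the space of the universal representation of $A$. Choose
mutually orthogonal nonzero projections $p_n \in A^{**} \subset B(H)$, and
unit vectors $e_n \in p_n H$, for $n \in \N$. Let $K$ be the ultrapower of
$H$ along a free ultrafilter $\mathcal U$ on $\N$. It is a Hilbert
$A$-module, and we let $A^{**}$ act on it by the normal extension of this
representation. Let $\xi \in K$ be the unit vector represented by $(e_n)$.
A bounded $A$-module map $g : K \to H$ is also an $A^{**}$-module map, so
\begin{equation} \label{small}
| \langle g\xi, e_n \rangle | = | \langle g p_n \xi, e_n \rangle |
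\leq \Vert g \Vert \, \Vert p_n \xi \Vert .
\end{equation}
Note that $\Vert p_n \xi \Vert \to 0$, by orthogonality.

Let $\mathcal F$ be the directed set of finite dimensional subspaces of
$K$, and let $\mathcal V$ be an ultrafilter on $\mathcal F$ refining the
order filter. Put $X = K^c$ and
$Z = \ell^\infty(\mathcal F \times \N, H^c)$. For $z \in Z$ and
$N \in \mathcal F$, let $z_N \in K$ be the vector represented by
$(z_{N,n})_n$. Define $\Theta(z)$ to be the weak limit of $z_N$ along
$\mathcal V$. This is a completely contractive module map.

For each $N \in \mathcal F$ there are contractions $v_{N,n} : K \to H$ such
that $(v_{N,n}\eta)_n$ represents $\eta$ for all $\eta \in N$. To see this,
lift an orthonormal basis of $N$ to obtain linear maps $N \to H$, and extend
them by zero on $N^\perp$. The Gram matrices of the lifted vectors tend to
the identity along $\mathcal U$, so we may divide each map by its norm
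whenever that norm exceeds $1$. Now $G\eta = (v_{N,n}\eta)$ defines a
complete contraction with $\Theta G = Id$.

A completely bounded module map $G' : X \to Z$ is given by a bounded family
of module maps $g_{N,n} : K \to H$. By (\ref{small}),
$$ \langle \Theta G' \xi, \xi \rangle
= \lim_{N \to \mathcal V} \, \lim_{n \to \mathcal U} \,
\langle g_{N,n}\xi, e_n \rangle = 0 . $$
Hence $\Vert Id - \Theta G' \Vert \geq 1$.
\end{proof}

The map just constructed is far from weak* continuous. To obtain dual
obstructions we use a spectral gap in place of ultrafilters. It is supplied
by Haagerup's extension \cite[Lemma 2.2]{H2} of a criterion of Connes
\cite{Co}: a finite von Neumann algebra which is not injective has a nonzero
direct summand containing unitaries $w_1, \dots, w_m$ with
$\Vert \sum_j w_j \otimes \bar w_j \Vert_{\min} < m$.

\begin{lemma} \label{nonnuc}
If $A$ is not nuclear, then it has a dual $\varepsilon$-obstruction for
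every $\varepsilon$.
\end{lemma}

\begin{proof}
We first find a Hilbert $A$-module $H$, a state $\tau$ on the commutant $N$
of $A$ in $B(H)$, and unitaries $w_1, \dots, w_m \in N$, such that
\begin{equation} \label{gap}
\tau(w_j x) = \tau(x w_j) \quad (x \in N), \qquad
\rho = \Big\Vert \frac1m \sum_j w_j \otimes \bar w_j \Big\Vert < 1 .
\end{equation}
By \cite{CE}, $A^{**}$ is not injective. Hence neither is the commutant $M$
of $A$ in its universal representation, on $H_0$ say. Put
$M_1 = M \bar\otimes B(L^2(\R))$, and let $M_0 \subset M_1$ be the crossed
product of $M$ by the modular group of a faithful normal semifinite weight.
By \cite[Chapters X and XII]{Ta}, $M_0$ is semifinite, $M_0$ is the fixed
point algebra of an action of $\R$ on $M_1$, and $M$ is isomorphic to the
fixed point algebra of an action of $\R$ on $M_0$. An invariant mean on $\R$
thus gives conditional expectations $\mathcal E : M_1 \to M_0$ and
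$M_0 \to M$. The latter shows that $M_0$ is not injective.

The finite projections of $M_0$ increase to $1$, so $e M_0 e$ is not
injective for one such projection $e$. After making $e$ smaller, Haagerup's
criterion gives unitaries $w_j \in e M_0 e$ with $\rho < 1$. Let $A$ act on
$H = e(H_0 \otimes L^2(\R))$ through the first factor. Its commutant is
$N = e M_1 e$, and (\ref{gap}) holds if $\tau$ is $\mathcal E|_N$ followed
by a tracial state of $e M_0 e$.

Choose $n \geq \varepsilon^{-2}$, and then $k$ with
$2n\rho^{2k} \leq \varepsilon^2$. Give $\Omega = \{1, \dots, m\}^{kn}$ the
uniform probability, with expectation $\Ex$. It carries independent random
unitaries $u_1, \dots, u_n$, each of which is a product of $k$ independent
and uniformly chosen $w_j$. Put $X = H^c$ and
$Z = \ell^\infty(\Omega, B(\Co^n,H))$. With $e_1, \dots, e_n$ the usual
basis of $\Co^n$, define
$$ \Theta(z) = \Ex \, \frac1n \sum_{i=1}^n u_i z e_i . $$
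This is a weak* continuous module map. It is completely contractive, since
the row of the $u_i$ and the column of the $e_i$ both have norm $\sqrt n$.
The completely bounded maps $G : X \to Z$ are those of the form
$G\eta = [\, g_1\eta \; \cdots \; g_n\eta \,]$, with
$g_i : \Omega \to B(H)$, and
$$ \cb{G}^2 = \max_\Omega \Big\Vert \sum_i g_i g_i^* \Big\Vert , \qquad
\Theta G = \Ex \, \frac1n \sum_i u_i g_i \in B(H) . $$
If $G$ is a module map then the $g_i$ take values in $N$, and
$|\tau(u_i g_i)| = |\tau(g_i u_i)| \leq \tau(g_i g_i^*)^{1/2}$. Hence
$|\tau(\Theta G)| \leq n^{-1/2} \cb{G}$, which proves (2).

To prove (1), let $\mathcal T = \{ \Theta G : \cb{G} \leq 1 \}$. This is a
weak* compact convex set of contractions on $H$. Fix a positive operator
$d$ on $H$ with trace $1$. The column with entries $d u_i$ has modulus
$b = (\sum_i u_i^* d^2 u_i)^{1/2}$. By trace duality, applied at each point
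of $\Omega$,
\begin{equation} \label{dual}
\max_{T \in \mathcal T} \, \re \tr(dT) = \frac1n \, \Ex \tr b .
\end{equation}
Put $a_i = u_i^* d^{1/2} u_i$, a unit vector in the Hilbert-Schmidt class.
Since $a_i^4 \leq b^2$, operator monotonicity of the square root gives
$a_i \leq b^{1/2}$. Thus
$$ n = \sum_i \tr a_i^2 \leq \tr \Big( b^{1/2} \sum_i a_i \Big)
\leq (\tr b)^{1/2} \, \Big\Vert \sum_i a_i \Big\Vert_2 . $$
The map $x \mapsto \frac1m \sum_j w_j^* x w_j$ has norm $\rho$ on the
Hilbert-Schmidt class, so $\Vert \Ex a_i \Vert_2 \leq \rho^k$. By
independence, $\Ex \Vert \sum_i a_i \Vert_2^2 \leq n + n^2\rho^{2k}$. The
Cauchy-Schwarz inequality on $\Omega$ now gives
$n^2 \leq (n + n^2\rho^{2k}) \, \Ex \tr b$. So the quantity in (\ref{dual})
is at least $(1 + n\rho^{2k})^{-1} \geq 1 - \varepsilon^2/2$.

This holds for every $d$. By the minimax theorem there is a single
$T \in \mathcal T$ with $\re T \geq 1 - \varepsilon^2/2$. For a unit vector
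$\eta$ we then have
$\Vert \eta - T\eta \Vert^2 \leq 2 - 2 \re \langle T\eta, \eta \rangle
\leq \varepsilon^2$, which proves (1).
\end{proof}

The projection in the next proof is modelled on the minimal projections
onto hyperplanes found by Blatter and Cheney \cite{BC}.

\begin{theorem} \label{sharp}
Suppose that $A$ is infinite dimensional.
\begin{itemize}
\item[(i)] If $1 < \lambda < 2$ and
$1 \leq \mu < \sqrt{\lambda/(2-\lambda)}$, then there is a left operator
$A$-module which is $\lambda$-injective as an operator space, but is not
$\mu$-injective as a module.
\item[(ii)] There is a left operator $A$-module which is $2$-injective as
an operator space, but is not $\mu$-injective as a module for any $\mu$.
\item[(iii)] If $A$ is not nuclear, then the modules in (i) and (ii) may be
taken to be dual modules.
\end{itemize}
\end{theorem}

\begin{proof}
(i): Fix $t$ with $\mu < t < \sqrt{\lambda/(2-\lambda)}$, so that
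$2t^2/(1+t^2) < \lambda$. Choose $\varepsilon > 0$ so small that
\begin{equation} \label{eps}
\frac{2t^2}{1+t^2} + \varepsilon(1+t) \leq \lambda , \qquad
t(1-\varepsilon)(1 - \varepsilon t \mu) > \mu .
\end{equation}
Let $\Theta : Z \to X$ be an $\varepsilon$-obstruction, with $G$ as in its
definition, and consider the submodule
$$ Y = \{ (z, t\Theta z) : z \in Z \} \subset Z \oplus_\infty X . $$
Put $s = t(t-1)/(1+t^2)$, and define a projection onto $Y$ by
$$ P(z,x) = (w, t\Theta w), \qquad w = z + s \, G(t^{-1}x - \Theta z) . $$
The first coordinate of $P$ has cb norm at most
$1 + s(1 + t^{-1}) = 2t^2/(1+t^2)$. The second coordinate is
$$ (1-s) \, t\Theta z + s x + s \, (\Theta G - Id)(x - t\Theta z) , $$
and $(1-s)t + s$ also equals $2t^2/(1+t^2)$. So $\cb{P} \leq \lambda$ by
(\ref{eps}). Since $Z \oplus_\infty X$ is injective, $Y$ is
$\lambda$-injective as an operator space.

Suppose that $Y$ were $\mu$-injective as a module. Then there would be a
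module projection $Q$ from $Z \oplus_\infty X$ onto $Y$ with
$\cb{Q} \leq \mu$. Write $Q(0,x) = (G'x, t\Theta G'x)$. Here $G'$ is a module
map with $\cb{G'} \leq \mu$, so $S = Id - t\Theta G'$ satisfies
$\cb{S} \geq 1 - \varepsilon t \mu$. The second coordinate of
$Q(z,0) = (z, t\Theta z) - Q(0, t\Theta z)$ is $t S \Theta z$. Hence
$$ \mu \geq t \, \cb{S \Theta G} \geq t(1-\varepsilon) \cb{S}
\geq t(1-\varepsilon)(1 - \varepsilon t \mu) , $$
contrary to (\ref{eps}).

(ii): By (i), for each $n \in \N$ there is a module $Y_n$ which is
$2$-injective as an operator space, but is not $n$-injective as a module.
The $\ell^\infty$-sum $Y$ of the $Y_n$ is $2$-injective as an operator
space. Each $Y_n$ is the range of a completely contractive module
projection on $Y$, so $Y$ is not $\mu$-injective as a module for any $\mu$.

(iii): Use Lemma \ref{nonnuc} in place of Lemma \ref{inf}. The graph of a
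weak* continuous map is weak* closed, and an $\ell^\infty$-sum of dual
modules is a dual module.
\end{proof}

Since $\sqrt{\lambda/(2-\lambda)} > \lambda$ for $1 < \lambda < 2$, some loss
in the constant in Theorem \ref{main} is unavoidable as soon as
$\lambda > 1$. Theorem \ref{sharp} also shows that the hypotheses of
Proposition \ref{avg} cannot be weakened:

\begin{corollary}
For a unital C$^*$-algebra $A$, the following are equivalent:
\begin{itemize}
\item[(i)] $A$ is nuclear.
\item[(ii)] For every $\lambda$, each dual left operator $A$-module which is
$\lambda$-injective as an operator space is $\lambda$-injective as a module.
\item[(iii)] Each dual left operator $A$-module which is $2$-injective as an
operator space is $\mu$-injective as a module for some $\mu$.
\end{itemize}
If the word `dual' is deleted, then (ii) and (iii) are each equivalent to
$A$ being finite dimensional.
\end{corollary}

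\begin{proof}
In both versions, (i) implies (ii) by Proposition \ref{avg} with $B = \Co$,
(ii) trivially implies (iii), and (iii) implies (i) by Theorem \ref{sharp}.
\end{proof}

Two points remain unsettled. First, the best constant in Theorem
\ref{main} (i) lies between $\sqrt{\lambda/(2-\lambda)}$ and
$\lambda/(2-\lambda)$, and we have not determined it.

Second, the threshold for general bimodules lies between $(4/3)^{3/2}$ and
$2$. The smaller number cannot be improved by a better estimate of the map
$z \mapsto pzq - cz$ used in Lemma \ref{refl}. Indeed, take orthogonal unit
vectors $h, k$ in the plane, and let $p$ and $q$ project onto the lines
trisecting the angle between them, with $p$ the nearer to $h$. Then
$\langle (pq - c) k, h \rangle = \cos^3(\pi/6) = (3/4)^{3/2}$ for every
scalar $c$. On the other hand, Corollary \ref{onenuc}, Theorem \ref{amir}
and Proposition \ref{der} all point to the larger number. If an operator
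$A$-$B$-bimodule is $\lambda$-injective as an operator space for some
$\lambda < 2$, must it be $\mu$-injective as a bimodule for some $\mu$?

\end{document}
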